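\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\C P}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Fuchsian monodromy via Sturm oscillation]{Fuchsian monodromy on the
trivial bundle via Sturm oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Dumitrescu, Heller and Heller proved that in each genus $g\geq2$ there
is a hyperelliptic Riemann surface whose trivial rank two bundle carries
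infinitely many holomorphic connections with Fuchsian monodromy. We give a short
elementary proof, for the same surfaces. It consists of a study of parallel
transport along two straight segments and an application of Poincar\'e's polygon
theorem to a triangle.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A trace free $2\times2$ matrix $A$ of holomorphic $1$-forms on a compact Riemann
surface $\Sigma$ defines a flat connection $d+A$ on
$\mathcal O_\Sigma^{\oplus2}$, and hence a monodromy representation
$\pi_1(\Sigma)\to\SL(2,\C)$. Such a representation is called \emph{Fuchsian} if
it is conjugate to a representation into $\SL(2,\R)$ whose projection to
$\PSL(2,\R)$ is faithful with discrete cocompact image. These are the real
representations with maximal Euler class.

The problem of deciding which holomorphic bundles carry a connection with
Fuchsian monodromy goes back to Bers and Katz \cite[pp.~555--556]{Ka}. For the
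trivial bundle it is related to Ghys' question about holomorphic curves in
quotients of $\SL(2,\C)$; see \cite{CDHL}. Irreducible examples with real but
non-Fuchsian monodromy were found in \cite{BDH}. Biswas, Dumitrescu, Heller and
Heller then obtained Fuchsian examples in every genus $g\geq 2$
\cite[Theorem~1]{BDHH}. We prove their theorem in the following explicit form.

\begin{theo}[Main Theorem]\label{main}
Let $k\geq3$ be an integer, let $\Sigma$ be the hyperelliptic Riemann surface of
genus $k-1$ given by $w^2=1-x^{2k}$, and put
\[
A=\begin{pmatrix}0&\alpha\\ \beta&0\end{pmatrix},\qquad
\alpha=\frac{dx}{w},\qquad \beta=\frac{x^{k-2}\,dx}{w}.
\]
There is a sequence of positive numbers $t_n\to\infty$ such that the holomorphic
connections $d+t_nA$ on $\mathcal O_\Sigma^{\oplus2}$ are pairwise
non-isomorphic and have Fuchsian monodromy.
\end{theo}

The proof in \cite{BDHH} passes to logarithmic connections on a four-punctured
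sphere and then, by abelianization, to a one-punctured torus. It finds real
monodromy by means of a WKB theorem proved by Mochizuki in an appendix. The Euler
class is determined by comparison with the uniformizing connection, using the
connected components of real character varieties.

Two later papers give other constructions. In \cite{BDHH2}, abelianization is
combined with grafting to realize a class of symmetric real representations on
the trivial bundle. Lin and Markovi\'c \cite{LM} realize every discrete faithful
representation, on a Riemann surface which depends on the representation; they
use non-abelian Hodge theory, WKB analysis and the Morgan--Shalen
compactification. None of these tools is needed below. Apart from basic facts on
linear differential equations, we use only the two classical theorems stated in
Section~\ref{s:prelim}.

The surface and the family of connections come from \cite{BDHH}. The substitution
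$x=Y$, $w=Z(1-Y^k)$ turns the curve $Y^k=(Z^2-1)/(Z^2+1)$ of that paper into
$\Sigma$, and the Higgs field used there into a conjugate of a constant multiple
of $A$. The idea of using symmetry to leave a single real equation for a single
real parameter is also theirs. Using Sturm oscillation to make a monodromy group
preserve a circle is the method of Klein \cite{Kl}, Hilb \cite{Hi} and Smirnov
for equations with four real singular points; see \cite{Ta} for an account. We
use it in the form due to Pr\"ufer \cite{Pr}. Lemma~\ref{halfturns} is classical
hyperbolic geometry, closely related to the description of hyperbolic cone tori
in \cite{Go}. The contribution of this note is to show that these classical
arguments suffice for Theorem~\ref{main}.

\section*{Strategy}

The connection $d+tA$ is equivariant under a group of $4k$ automorphisms of
$\Sigma$. Its projective monodromy therefore extends to a group $\Delta$ of
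signature $(2,2,2,k)$, with the generator of order $k$ acting as
$z\mapsto e^{2\pi i/k}z$ (Section~\ref{s:sym}). Any such representation of
$\Delta$ which preserves a disc is discrete and faithful
(Lemma~\ref{halfturns}). So we only have to find an invariant disc.

Parallel transport along the segments $[0,1]$ and $[0,e^{i\pi/k}]$ determines two
pairs of points in $\CP^1$. We look for a circle $|z|=\lambda$ with respect to
which both pairs are symmetric, with a specified point of each pair inside. On
the first segment the equation has nonnegative coefficients, and this gives a
suitable $\lambda$ for every $t>0$. On the second segment the solutions
oscillate, so the second pair turns around indefinitely as $t$ grows, and it
passes through the required position infinitely often (Section~\ref{s:osc}).

\section{Preliminaries: Branched coverings and half-turns}\label{s:prelim}

We first recall the presentation of an orbifold fundamental group; see
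\cite[\S2]{Sc}.

\begin{theorem}\label{orbifold}
Let $u\colon\Sigma\to\CP^1$ be a finite Galois covering with group $G$, branched
over $z_1,\dots,z_l$ with orders $m_1,\dots,m_l$. Let $\Delta$ be the group of
all lifts of elements of $G$ to the universal cover $\wt\Sigma$. Join a regular
value of $u$ to the points $z_j$ by simple arcs which are otherwise disjoint, and
lift these arcs to $\wt\Sigma$ from a common initial point. Then, for a suitable
numbering,
\[
\Delta=\langle\,\delta_1,\dots,\delta_l\mid
\delta_1^{m_1}=\dots=\delta_l^{m_l}=\delta_1\cdots\delta_l=1\,\rangle,
\]
where $\delta_j$ is a rotation through $\pm2\pi/m_j$ about the end point of the
$j$-th lifted arc.
\end{theorem}

\begin{theorem}[Poincar\'e; see \cite{Ma}]\label{poincare}
Let $P$ be a compact convex hyperbolic polygon, with angles equal to $\pi$
allowed. Suppose that its sides are paired by orientation preserving isometries,
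each of which moves $P$ off its interior, and that the angle sum of every vertex
cycle is $2\pi/m$ for a positive integer $m$ depending on the cycle. Then the
pairings generate a discrete group with fundamental domain $P$. The $m$-th powers
of the cycle transformations give a complete set of relations.
\end{theorem}

For a round disc $D\subset\CP^1$ let $\Aut(D)\cong\PSL(2,\R)$ be the group of
M\"obius transformations preserving $D$. Its elements commute with the reflection
in $\partial D$. The \emph{half-turn} about $p\in D$ is the hyperbolic rotation
through $\pi$ about $p$. It is the unique M\"obius transformation of order two
which fixes $p$ and the reflection of $p$ in $\partial D$. Put
\[
\Delta_k=\langle\,a,b,c\mid a^2=b^2=c^2=(abc)^k=1\,\rangle .
\]

\begin{lemma}\label{halfturns}
Let $k\geq3$, and let $\rho\colon\Delta_k\to\Aut(D)$ be a homomorphism such that
$\rho(abc)$ is a rotation through $\pm2\pi/k$. Then $\rho$ is faithful, and its
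image is discrete and cocompact.
\end{lemma}

\begin{proof}
We write $a,b,c$ also for their images; each is a half-turn or the identity. A
product of half-turns whose centres lie on a geodesic preserves that geodesic,
whereas $abc$ preserves no geodesic, as $k\geq3$. Hence $a,b,c$ are three
half-turns with non-collinear centres.

Let $o\in D$ be the fixed point of $abc$, so that $b(co)=ao$. The centres of
$a,b,c$ are the midpoints of $[o,ao]$, $[ao,co]$ and $[co,o]$ respectively. In
particular the triangle $T$ with vertices $o,ao,co$ is nondegenerate. Let
$\sigma\in(0,\pi)$ be its angle sum.

The triangles $T$, $aT$, $abT$, $abcT$ follow one another around their common
vertex $o$, being adjacent along $[o,ao]$, $[o,aco]$ and $[o,abo]$. The angles of
the last three at $o$ are the angles of $T$ at $ao$, $co$ and $o$. Thus $abc$ is
a rotation through $\pm\sigma$. Since $2\pi/k$ also lies in $(0,\pi)$, we get
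$\sigma=2\pi/k$.

Regard $T$ as a hexagon by adding the three midpoints as vertices. Its sides are
paired by $a,b,c$. Each midpoint is a cycle with angle $\pi$, and the three
corners form a cycle with angle sum $2\pi/k$ and cycle transformation $abc$. The
lemma now follows from Theorem~\ref{poincare}.
\end{proof}

\section{Symmetric connections on the hyperelliptic surface}\label{s:sym}

From now on $\Sigma$ and $A$ are as in Theorem~\ref{main}. The forms $x^jdx/w$,
$0\leq j\leq k-2$, are a basis of the holomorphic $1$-forms on $\Sigma$. So
$\alpha$ and $\beta$ are holomorphic and linearly independent. Put
\[
\xi=e^{i\pi/(2k)},\qquad \eps=\xi^2=e^{i\pi/k}.
\]

\subsection{The symmetry group}
Let $G$ be the group generated by the automorphisms
\[
r(x,w)=(\eps^2x,\,w),\qquad h(x,w)=(x,\,-w),\qquad
s(x,w)=\Bigl(\frac{\eps}{x},\,\frac{iw}{x^k}\Bigr)
\]
of $\Sigma$, which have orders $k$, $2$ and $2$. Let $\Delta$ be the group of all
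lifts of elements of $G$ to $\wt\Sigma$. It contains the deck group
$\pi_1(\Sigma)$, with quotient $G$.

For $|x|\leq1$ we have $\operatorname{Re}(1-x^{2k})\geq0$. Hence the principal
square root gives a continuous embedding $x\mapsto(x,\sqrt{1-x^{2k}})$ of the
closed unit disc into $\Sigma$. We fix a lift of this embedding, and thereby
\emph{regard the closed unit disc as a subset of} $\wt\Sigma$.

The maps $r,h,s$ fix the points $(0,1)$, $(1,0)$, $(\xi,\sqrt2)$ respectively.
Let $R,H,S\in\Delta$ be their lifts which fix $0,1,\xi\in\wt\Sigma$ respectively.
Then $S^2=1$, because $S^2$ is a deck transformation with a fixed point. The
function $x$ is unramified over the arc $\{e^{i\psi}\mid 0<\psi<\pi/k\}$, so path
lifting from $\xi$ gives $S(e^{i\psi})=\eps e^{-i\psi}$ on this arc. By
continuity,
\begin{equation}\label{S1}
S(1)=\eps .
\end{equation}

\begin{lemma}\label{group}
The group $G$ has order $4k$. The group $\Delta$ is generated by $R,H,S$, and
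there is an isomorphism $\Delta_k\to\Delta$ taking $abc$ to $R^{\pm1}$.
\end{lemma}

\begin{proof}
The function $u=x^k-x^{-k}$ on $\Sigma$ is $G$-invariant and has degree $4k$. The
subgroup $\langle r,h\rangle$ has order $2k$ and does not contain $s$. Therefore
$|G|=4k$, and $u$ is a Galois covering with group $G$. From
$du=kx^{-k-1}(x^{2k}+1)\,dx$ we see that $u$ ramifies exactly where
$x\in\{0,\infty\}$ or $x^{2k}=\pm1$. Its branch values are $\infty,0,2i,-2i$,
with orders $k,2,2,2$.

The sector $\{0<|x|<1,\ 0<\arg x<\pi/(2k)\}\subset\wt\Sigma$ is mapped by $u$
bijectively onto the open second quadrant, and its corners $0,1,\xi$ go to
$\infty,0,2i$. Apply Theorem~\ref{orbifold}, choosing the arcs to $\infty,0,2i$
inside this quadrant and lifting them to the sector. Three of the four generators
are then $R^{\pm1}$, $H$ and $S$. Using the relation
$\delta_1\delta_2\delta_3\delta_4=1$ to eliminate the remaining generator shows
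that $R,H,S$ generate $\Delta$. Using it to eliminate $R^{\pm1}$ instead gives
the isomorphism.
\end{proof}

\subsection{Extension of the monodromy}
For $t>0$ let $F=F_t\colon\wt\Sigma\to\SL(2,\C)$ be the solution of
\begin{equation}\label{frame}
dF=tFA,\qquad F(0)=I.
\end{equation}
The columns of $F^{-1}$ are parallel for $d+tA$, and the monodromy $M$ of this
connection is given by $F\circ\gamma=M(\gamma)F$ for $\gamma\in\pi_1(\Sigma)$.
Letting matrices act on $\CP^1$ as M\"obius transformations, we define four
points which depend continuously on $t$:
\begin{equation}\label{points}
p=F(1)\cdot0,\qquad p'=F(1)\cdot\infty,\qquad
q=F(\eps)\cdot\infty,\qquad q'=F(\eps)\cdot0 .
\end{equation}

\begin{lemma}\label{extension}
The projectivization of $M$ extends to a homomorphism
$\rho\colon\Delta\to\PGL(2,\C)$ such that
\begin{enumerate}
\item $\rho(R)$ is the rotation $z\mapsto e^{2\pi i/k}z$;
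\item $\rho(H)$ has order two and fixes $p$ and $p'$;
\item $\rho(S)$ exchanges $p$ with $q$, and $p'$ with $q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pull-backs of the pair $(\alpha,\beta)$ under $r$, $h$ and $s$ are
\[
(\eps^2\alpha,\ \eps^{-2}\beta),\qquad(-\alpha,\ -\beta),\qquad
\bigl(i\eps\beta,\ (i\eps)^{-1}\alpha\bigr).
\]
Hence $g^*A=C_gAC_g^{-1}$ for $g=r,h,s$, where
\[
C_r=\begin{pmatrix}\eps^2&0\\0&1\end{pmatrix},\qquad
C_h=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
C_s=\begin{pmatrix}0&i\eps\\1&0\end{pmatrix}.
\]
As $\alpha$ and $\beta$ are linearly independent, a constant matrix commuting
with $A$ is scalar. So the equation $g^*A=C_gAC_g^{-1}$ defines a homomorphism
$G\to\PGL(2,\C)$, $g\mapsto C_g$.

If $\delta\in\Delta$ is a lift of $g$, then $(F\circ\delta)\,C_g$ satisfies the
differential equation in \eqref{frame}. Thus there is a constant
$\rho(\delta)\in\PGL(2,\C)$ with
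\[
(F\circ\delta)\,C_g=\rho(\delta)\,F .
\]
This identity shows that $\rho$ is a homomorphism extending the projectivization
of $M$. Evaluating it at $0$ for $R$, and at $1$ for $H$ and $S$, we obtain with
\eqref{S1}
\[
\rho(R)=C_r,\qquad \rho(H)=F(1)\,C_h\,F(1)^{-1},\qquad
\rho(S)\,F(1)=F(\eps)\,C_s .
\]
The first two equations give (1) and (2). Since $C_s$ exchanges $0$ and $\infty$,
the third gives $\rho(S)p=q$ and $\rho(S)p'=q'$. Together with $S^2=1$ this
proves (3).
\end{proof}

\section{Parallel transport along two segments}\label{s:osc}

On both segments $x=\tau$ and $x=\eps\tau$, $0\leq\tau\leq1$, we have
$w=\sqrt{1-\tau^{2k}}\in[0,1]$. The function $1/w$ is integrable on $[0,1]$. So
the solutions of the linear equations below are continuous up to $\tau=1$ and
depend continuously on $t$.

\subsection{Positivity on the first segment}

\begin{lemma}\label{positive}
For every $t>0$ the points $p,p'$ are real, and $0<p<p'<\infty$.
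\end{lemma}

\begin{proof}
Along $[0,1]$ the entries of $A/d\tau$ are nonnegative. Hence all terms of the
Picard series $F(1)=I+t\int_0^1A+\cdots$ have nonnegative entries, and the first
two terms show that the four entries $F_{jl}$ of $F(1)$ are positive. Now
$p=F_{12}/F_{22}$ and $p'=F_{11}/F_{21}$, and $p<p'$ because $\det F(1)=1$.
\end{proof}

Put
\[
\lambda=\lambda(t)=\sqrt{pp'},\qquad D_t=\{z\in\C\mid |z|<\lambda(t)\}.
\]
By Lemma~\ref{positive}, $p$ lies in $D_t$ and $p'$ is its reflection in
$\partial D_t$, for every $t>0$.

\subsection{Oscillation on the second segment}

\begin{proposition}\label{oscillation}
There is a sequence of distinct positive numbers $t_n\to\infty$ such that, for
$t=t_n$, the point $q$ lies in $D_t\cap\eps\R$ and $q'$ is its reflection in
$\partial D_t$.
\end{proposition}

\begin{proof}
Since $\eps^k=-1$, a section with components $(\eps v_1,v_2)$ is parallel for
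$d+tA$ along $x=\eps\tau$ if and only if
\[
\frac{dv_1}{d\tau}=-\frac{t}{w}\,v_2,\qquad
\frac{dv_2}{d\tau}=\frac{t\,\tau^{k-2}}{w}\,v_1 .
\]
Write a nonzero real solution as $(v_1,v_2)=|v|(\sin\theta,\cos\theta)$ with
$\theta$ continuous. Then
\begin{equation}\label{pruefer}
\frac{d\theta}{d\tau}
=-\frac tw\bigl(\cos^2\theta+\tau^{k-2}\sin^2\theta\bigr)
\leq-t\,\tau^{k-2}.
\end{equation}
Take the two solutions which at $\tau=1$ have $|v|=1$ and, respectively,
$\theta=-\pi/2$ and $\theta=0$. Let $\theta_-(t)$ and $\theta_+(t)$ be their
angles at $\tau=0$. Parallel transport from $\eps$ to $0$ is the matrix
$F(\eps)$, so \eqref{points} reads
\[
q=\eps\tan\theta_-,\qquad q'=\eps\tan\theta_+ .
\]
The functions $\theta_\pm$ are continuous, and
$\theta_\pm(t)\geq\frac{t}{k-1}-\frac\pi2$ by \eqref{pruefer}. The two solutions
are linearly independent for all $\tau$, so the difference of their angles never
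lies in $\pi\Z$. Hence $0<\theta_+-\theta_-<\pi$.

Next we rescale. The map $(v_1,v_2)\mapsto(v_1/\lambda,v_2)$ acts on angles by an
increasing homeomorphism of $\R$ which fixes all multiples of $\pi/2$, commutes
with translation by $\pi$, and depends continuously on $\lambda$. Let
$\varphi_\pm(t)$ be the images of $\theta_\pm(t)$, for $\lambda=\lambda(t)$. Then
$|\varphi_\pm-\theta_\pm|<\pi/2$. So the functions $\varphi_\pm$ are continuous,
tend to $\infty$ with $t$, and satisfy
\begin{equation}\label{angles}
q=\eps\lambda\tan\varphi_-,\qquad q'=\eps\lambda\tan\varphi_+,\qquad
0<\varphi_+-\varphi_-<\pi .
\end{equation}

By the intermediate value theorem, for every sufficiently large integer $n$ there
is $t_n\geq1$ with
\begin{equation}\label{tn}
\varphi_-(t_n)+\varphi_+(t_n)=\frac\pi2+2\pi n .
\end{equation}
These numbers are distinct, and they tend to $\infty$ because
$\varphi_-+\varphi_+$ is bounded on compact intervals. Let $t=t_n$. Substituting
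\eqref{tn} into the inequality in \eqref{angles} gives
$|\varphi_--\pi n|<\pi/4$. Hence $q\in\eps\R$ and $|q|<\lambda$. Moreover,
\eqref{tn} gives
\[
q'=\eps\lambda\cot\varphi_-=\lambda^2/\,\overline q
\]
in $\CP^1$, which is the reflection of $q$ in $\partial D_t$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $t=t_n$ be as in Proposition~\ref{oscillation}, let $D=D_t$, and let $\rho$
be the homomorphism of Lemma~\ref{extension}. The points $p,q$ lie in $D$, and
$p',q'$ are their reflections in $\partial D$. We have $p\neq q$, since $p>0$ and
$q\in\eps\R$. Each of the three generators of $\rho(\Delta)$ preserves $D$:
\begin{itemize}
\item $\rho(R)$ is the rotation of $D$ through $2\pi/k$ about $0$.
\item $\rho(H)$ has order two and fixes $p$ and $p'$, so it is the half-turn of
$D$ about $p$.
\item $\rho(S)$ is the half-turn of $D$ about the hyperbolic midpoint of $p$ and
$q$. Indeed, this half-turn exchanges $p$ with $q$, and hence $p'$ with $q'$. So
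it agrees with $\rho(S)$ at four distinct points.
\end{itemize}
By Lemma~\ref{group}, $\rho$ is thus a homomorphism $\Delta_k\to\Aut(D)$
satisfying the hypothesis of Lemma~\ref{halfturns}. Therefore it is faithful with
discrete cocompact image, and so is its restriction to the finite index subgroup
$\pi_1(\Sigma)$. Conjugate by an element of $\SL(2,\C)$ which takes $D$ to the
upper half plane. Then the monodromy $M$ takes values in $\SL(2,\R)$, which is
the full preimage of $\PSL(2,\R)$ in $\SL(2,\C)$. Hence $d+t_nA$ has Fuchsian
monodromy.

Finally, every holomorphic automorphism of $\mathcal O_\Sigma^{\oplus2}$ is
constant. So the quadratic differential $\det(tA)=-t^2\alpha\beta$ depends only
on the isomorphism class of $d+tA$. As the $t_n$ are distinct and positive, the
connections $d+t_nA$ are pairwise non-isomorphic. \qed

\end{document}
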